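\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\cont}{cont}

\title{Rational Curves with Prescribed Pl\"ucker Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the irreducible components of the space of nondegenerate rational curves in $\PP^r$ whose associated curves have prescribed degrees. This space is irreducible outside of two infinite families, in which it has exactly two components. To prove this, we extend Liu and Osserman's theorem on pure-cycle Hurwitz spaces from pencils to linear series of every dimension.
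\end{abstract}

\maketitle

\section{Introduction}

The oldest numerical invariants of a projective curve are the degrees of its associated curves. For a space curve these are the degree, the rank, and the class. It is natural to ask whether the rational curves with given invariants form a single family. This is known for plane curves, but to our knowledge it has been open already in $\PP^3$. In this paper, we answer the question in every projective space over $\CC$.

Let $f:\PP^1\to\PP^r$ be nondegenerate. Its $i$th \emph{associated curve} sends a point to the osculating $(i-1)$-plane. Let $d_i$ be the degree of this map in the Pl\"ucker embedding, and set $d_0=d_{r+1}=0$. By the Pl\"ucker formulas \cite[Section~2.4]{GH}, its total ramification is
$$\beta_i=2d_i-d_{i-1}-d_{i+1}-2.$$
We write $M(d_1,\dots,d_r)$ for the variety of nondegenerate maps with these degrees.

\begin{thm}\label{thm: Plucker}
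Let $d_1,\dots,d_r$ be integers such that $\beta_i\geq0$ for all $i$. Then $M(d_1,\dots,d_r)$ is nonempty of pure dimension $d_1+d_r+r^2$. It is irreducible unless exactly one $\beta_i$ is nonzero and either
\begin{enumerate}
\item $r=2i-1\geq3$ and $\beta_i\geq 6$, or
\item $r\geq4$, $i\in\{2,r-1\}$, and $\beta_i=\binom{r+1}{2}$.
\end{enumerate}
In these cases it has exactly two irreducible components.
\end{thm}

In $\PP^3$ the exceptions are $M(d,2d-2,d)$ for $d\geq6$. In $\PP^4$ the only exceptions are $M(8,14,18,10)$ and $M(10,18,14,8)$. The extra component in (1) consists of self-dual curves, while the one in (2) comes from an orthogonal Grassmannian.

\subsection{Main Results}
Theorem \ref{thm: Plucker} follows from results about linear series with moving ramification points. Let $V$ be an $m$-dimensional space of polynomials in $t$. For a partition $\kappa$ with at most $m$ parts, set $\hat\kappa_i=\kappa_i+m-i$. We say $V$ has \emph{ramification} $\kappa$ at a point if its vanishing orders there are the $\hat\kappa_i$. We say $V$ has \emph{type} $\la$ if the degrees of its elements are the $\hat\la_i$.

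Let $\mathbf a=(a_1,\dots,a_N)$ be positive integers with sum $|\la|$, where $N\geq2$. We let $\cG(\la,\mathbf a)$ parameterize distinct points $z_1,\dots,z_N\in\CC$ together with a space of type $\la$ whose ramification at $z_i$ is the one-row partition $(a_i)$, up to affine changes of $t$. Thus $\cG(\la,\mathbf a)$ is a finite cover of $M_{0,N+1}$. When $m=2$ it is a space of rational functions with prescribed ramification indices, and it is irreducible by \cite{LO}.

Our first result allows arbitrary ramification at infinity. A partition $\la$ with at most $N$ parts \emph{strictly dominates} $\mathbf a$ if $\la_1+\dots+\la_j$ exceeds the sum of any $j$ of the $a_i$, for all $0<j<N$.

\begin{thm}\label{thm: unequal}
If $\la$ strictly dominates $\mathbf a$ and the $a_i$ are not all equal, then $\cG(\la,\mathbf a)$ is irreducible.
\end{thm}

When $\la$ is a rectangle, there is no ramification at infinity. In this case we obtain a complete classification.

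\begin{thm}\label{thm: rectangle}
Let $\la=(n^m)$ and suppose $0<a_i<n$ for all $i$. Then $\cG(\la,\mathbf a)$ is irreducible unless the $a_i$ have a common value $a$ and either
\begin{enumerate}
\item $n=2a\geq4$ and $m\geq3$, or
\item $n\geq5$, $a\in\{2,n-2\}$, and $N=\binom n2$.
\end{enumerate}
In these cases it has exactly two irreducible components.
\end{thm}

\begin{rem}
We do not classify the components of $\cG(\la,\mathbf a)$ when the $a_i$ are equal and $\la$ is not a rectangle. Theorem \ref{thm: Plucker} does not require this case.
\end{rem}

To prove these theorems, we degenerate $\PP^1$ to a chain of rational curves. The limits of $V$ are indexed by Gelfand--Tsetlin patterns, and each lies on a single component. Smoothing one node gives a problem with four marked points, whose monodromy changes one row of a pattern. When $m=2$ this four-point problem is always irreducible. For larger $m$ it can be reducible, so we identify a limited set of changes that are always permitted. These suffice for Theorem \ref{thm: unequal}. When the $a_i$ are equal, we combine them with a trace identity.

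\subsection{Outline}
Section \ref{sec: background} fixes notation and recalls the degeneration we use. Section \ref{sec: four} studies four marked points. Section \ref{sec: unequal} proves Theorem \ref{thm: unequal}, and Section \ref{sec: equal} bounds the number of components when the $a_i$ are equal. Section \ref{sec: proofs} constructs the extra components and proves Theorems \ref{thm: rectangle} and \ref{thm: Plucker}.

\subsection{History}
Eisenbud and Harris showed that linear series on $\PP^1$ with prescribed ramification at distinct points have the expected dimension \cite{EH83}. They then used degenerations to chains to prove irreducibility of the family of linear series with Brill--Noether number zero \cite{EH87}; see \cite{Hu} for a recent version with imposed ramification. Liu and Osserman \cite{LO} adapted this method to pencils with arbitrary ramification indices. Their theorem is the closest predecessor of ours. We follow their reduction to four points and use their result as an input. For plane curves, Crawford \cite{Cr} proved that $M(d_1,d_2)$ is smooth and connected. By contrast, the spaces of rational curves with a fixed normal bundle can have many components \cite{AR,CR}.

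Mukhin, Tarasov, and Varchenko \cite{MTV} proved that these Schubert problems are transverse when the marked points are real, and Speyer \cite{Sp} extended their theorem to stable curves. The monodromy along the real locus has been described by jeu de taquin and by cactus groups \cite{P1,Sp,HKRW,FPR}. Our arguments also require monodromy away from the real locus.

Both exceptional loci have appeared before. Self-dual spaces of polynomials are studied in \cite{MV,LMV}. Millson and Toledano Laredo \cite{MTL} showed that a related duality makes certain representations of braid groups reducible. Purbhoo \cite{P2} studied Wronskians of isotropic spaces. Theorem \ref{thm: rectangle} shows that these two constructions account for every failure of irreducibility.

\section{Background and Notation}\label{sec: background}

We regard $V$ as an $m$-dimensional subspace of $H^0(\PP^1,\mathcal O(m+n-1))$, where $n\geq\la_1$. Then $V$ has type $\la$ if and only if its ramification at $\infty$ is the complement of $\la$ in the $m\times n$ rectangle. We use the following two theorems.

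\begin{thm}[Theorems 1.1--1.3 \cite{Sp}]\label{thm: Speyer}
Fix $s\geq3$ partitions in the $m\times n$ rectangle, of total size $mn$. The family over $M_{0,s}$ of spaces $V$ with these ramifications at the marked points extends to a finite flat family over $\overline M_{0,s}$. A point over a nodal curve consists of one space on each component, with the prescribed ramification at the marked points and complementary ramification on the two sides of each node. The fibers over real points are reduced and consist of real points.
\end{thm}

The space on a component is the limit of $V$ in a coordinate adapted to that component. By flatness, every irreducible component of the family surjects onto $\overline M_{0,s}$. The family is \'etale over each real point.

\begin{thm}[Theorem 1.2 \cite{LO}]\label{thm: LO}
Suppose $\sum(e_i-1)=2d-2$. The space parameterizing distinct points $p_1,\dots,p_s\in\PP^1$ and a base point free pencil of degree $d$ with ramification index $e_i$ at $p_i$ is irreducible.
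\end{thm}

\subsection{Patterns}
A \emph{row} is a weakly decreasing sequence of integers, and $|\mu|$ denotes the sum of the row $\mu$. A row $\mu$ of length $k$ \emph{interlaces} a row $\la$ of length $k+1$ if $\la_i\geq\mu_i\geq\la_{i+1}$ for all $i$. The \emph{dual} of a row is obtained by reversing it and changing all signs.

\begin{defn}
A \emph{pattern} for $(\la,\mathbf a)$ is a sequence of rows $\la^0,\la^1,\dots,\la^N=\la$, where $\la^k$ has length $k$ and interlaces $\la^{k+1}$, such that the differences $|\la^k|-|\la^{k-1}|$ are the $a_i$ in some order. We call the $a_i$ \emph{letters}.
\end{defn}

Each ordering of the $z_i$ determines a chain in $\overline M_{0,N+1}$. The first two points lie on the first component, and the last point lies with $\infty$ on the last component. By Theorem \ref{thm: Speyer} and Pieri's rule, the points over this chain correspond to the patterns with letters in the given order. Here $\la^k$ is the ramification of the limit of $V$ where the first $k$ points collide. Since the chain is real, each such point lies on a unique component of $\cG(\la,\mathbf a)$.

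Suppose $a_i=a_j$. Exchanging $z_i$ and $z_j$ fixes every point over a chain that begins with these two markings. Hence it preserves every component. The component through a point therefore depends only on its pattern, and we speak of the \emph{patterns of a component}.

Given consecutive rows $\nu,\mu,\la$, the interlacing conditions on $\mu$ read
\begin{equation}\label{eq: intervals}
\mu_i\in J_i=[l_i,h_i],\qquad l_i=\max(\la_{i+1},\nu_i),\quad h_i=\min(\la_i,\nu_{i-1}).
\end{equation}
Terms whose indices are out of range are omitted.

\begin{defn}
The \emph{toggle} of $\mu$ against $\nu$ is the row $\mu'$ with $\mu'_i=l_i+h_i-\mu_i$. If at most two of the $J_i$ have positive length, a \emph{slide} replaces $\mu$ by any row in $\prod J_i$ with the same sum. Two patterns are \emph{equivalent} if they are related by toggles and slides.
\end{defn}

Toggles are the Bender--Knuth involutions in the form given in \cite{BK}. Each exchanges two consecutive letters. Equivalence is compatible with duality, and with adding a constant to all entries and letters.

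\subsection{Dualities}\label{subsec: dualities}
The $\mathrm{SL}_2$-invariant pairing on $H^0(\mathcal O(m+n-1))$ carries the flag of vanishing orders at each point to itself. Thus $U=V^\perp$ has dimension $n$, and its ramification is everywhere the transpose of that of $V$.

Suppose $\la=(n^m)$ and all letters equal $a$. Let $P=\prod(t-z_i)$. The curve dual to $U$ is given by the span $U^\dagger$ of the polynomials $\mathrm{Wr}(f_1,\dots,f_{n-1})/P^{a-1}$ with $f_j\in U$. It has ramification $(1^{n-a})$ at each $z_i$, and $U^{\dagger\dagger}=U$. This identifies the problem with $N$ letters $a$ and the problem with $N$ letters $n-a$.

\section{Monodromy with Four Marked Points}\label{sec: four}

In this section we prove the following proposition. We also prove two further results, Lemmas \ref{lem: trace} and \ref{lem: pair}, which will be used in Section \ref{sec: equal}.

\begin{prop}\label{prop: moves}
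Equivalent patterns belong to the same component of $\cG(\la,\mathbf a)$.
\end{prop}

Toggling $\la^1$ does not change the corresponding point. So, let $\nu,\mu,\la$ be consecutive rows with $\mu$ of length at least two, and let $a=|\mu|-|\nu|$ and $b=|\la|-|\mu|$. Smoothing the node labeled $\mu$ gives a curve $\Gamma$ in the family of Theorem \ref{thm: Speyer}. It parameterizes a point $z$ and a space $V$ of type $\la$ with ramification $\nu$, $(a)$, $(b)$ at $0$, $z$, $1$. The branches of $\Gamma$ at $z=0$ are indexed by the possible middle rows $\mu$. Its branches at $z=\infty$ are indexed by the middle rows for the opposite order of $a$ and $b$.

Throughout this section we write every row with $m$ entries. This only adds or removes intervals $J_i$ of length zero. Let $\hat J_i=[\hat l_i,\hat h_i]$ be the translate of $J_i$ by $m-i$. These intervals are disjoint.

\subsection{The Differential Equation}
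The description below is a form of Sklyanin's separation of variables \cite{Sk}. Let $D$ be the monic differential operator of order $m$ with kernel $V$, and let $\theta=t\,d/dt$. The coefficients of $D$ are minors of the Wronski matrix divided by the Wronskian $t^{|\nu|}(t-z)^a(t-1)^b$. Some element of $V$ vanishes to order $m-1+a$ at $z$, so each minor vanishes there to order at least $a-1$. Thus $D$ has at worst simple poles at $z$ and $1$. As $D$ is Fuchsian,
\begin{equation}\label{eq: operator}
(t-z)(t-1)t^mD=zE(\theta)-tH(\theta)+t^2F(\theta),
\end{equation}
where $E(u)=\prod(u-\hat\nu_i)$ and $F(u)=\prod(u-\hat\la_i)$.

The polynomial $H(u)=(1+z)u^m+\cdots$ determines $V$. Its coefficient of $u^{m-1}$ depends only on the Wronskian, so it is the same on all branches. Since $D$ varies continuously with $V$, the coefficients of $H$ are algebraic functions of $z$ that are locally bounded on $\CC$. Set $H_\mu=\prod(u-\hat\mu_i)$. Comparing indicial polynomials at $0$ shows that $H\to H_\mu$ along the branch $\mu$ at $z=0$. In the coordinate $t/z$, we likewise find that $H/z\to H_{\mu'}$ along the branch $\mu'$ at $z=\infty$.

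Let $M_i$ be the tridiagonal matrix indexed by the integers $u\in\hat J_i$, with entries $H(u)$, $-zE(u)$, and $-F(u-1)$ in positions $(u,u)$, $(u-1,u)$, and $(u,u-1)$. Its determinant involves $E$ and $F$ only through
\begin{equation}\label{eq: Delta}
\Delta(u)=E(u)F(u-1)=\prod_j(u-\hat l_j)(u-\hat h_j-1).
\end{equation}

\begin{lem}\label{lem: determinants}
We have $\det M_i=0$ on $\Gamma$ for all $i$. Near $z=0$, these equations have a unique solution $H=(1+z)u^m+\cdots$ close to $H_\mu$.
\end{lem}

\begin{proof}
By a dimension count, $V$ contains a nonzero $f=\sum c_ut^u$ supported in $[\hat\nu_i,\hat\la_i]$. Equation \eqref{eq: operator} gives
$$zE(u+1)c_{u+1}-H(u)c_u+F(u-1)c_{u-1}=0.$$
At $u=\hat l_i$, either $c_{u-1}=0$ or $F(u-1)=0$. At $u=\hat h_i$, either $c_{u+1}=0$ or $E(u+1)=0$. Hence $(c_u)_{u\in\hat J_i}$ lies in the kernel of $M_i$. Along the branch $\mu$, any nonzero limit of $f$ has order $\hat\mu_i$ at $0$, because no other $\hat\mu_j$ lies in $[\hat\nu_i,\hat\la_i]$. So this vector is nonzero for small $z$, which proves the first claim.

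At $z=0$ we have $\det M_i=\prod_{u\in\hat J_i}H(u)$. Near $H_\mu$ this is a unit times $H(\hat\mu_i)$. The second claim follows from the implicit function theorem.
\end{proof}

Two branches lie on the same component of $\Gamma$ if and only if their polynomials $H$ are analytic continuations of each other. By Lemma \ref{lem: determinants}, this depends only on the intervals $\hat J_i$, up to a common translation. Moreover, we may delete an interval $\{p\}$ of length zero. Indeed, $H$ is then divisible by $u-p$. Dividing $H$ by $u-p$ and $\Delta$ by $(u-p)(u-1-p)$ multiplies the other determinants by nonzero constants.

\begin{proof}[Proof of Proposition \ref{prop: moves}]
Consider a slide. We may assume $a,b>0$ and that exactly two intervals have positive length, as otherwise there is only one branch. After deleting the others, we have intervals $[\hat l_1,\hat h_1]$ and $[\hat l_2,\hat h_2]$. These also arise from the problem with $m=2$, $\hat\nu=(\hat l_1,\hat l_2)$, and $\hat\la=(\hat h_1,\hat h_2)$. Once base points are removed, that problem parameterizes pencils with four ramification points. It is irreducible by Theorem \ref{thm: LO}.

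For toggles, the claim is a case of the real monodromy computed in \cite{P1,Sp}. We include a proof by the classical method of counting eigenvalues. Continue the branch $\mu$ along $z<0$ to a branch $\mu'$ at $\infty$. By Theorem \ref{thm: Speyer}, $H$ remains real. Since $z\Delta(u)>0$ for $\hat l_i<u\leq\hat h_i$, the matrix $M_i$ is similar to a real symmetric tridiagonal matrix with nonzero off-diagonal entries. Its eigenvalues are therefore real and simple. One of them is zero, so the number of positive eigenvalues is constant.

As $z\to0$, the eigenvalues tend to the values $H_\mu(u)$ for $u\in\hat J_i$. These have the sign of $(-1)^{i-1}(u-\hat\mu_i)$. As $z\to-\infty$, the eigenvalues divided by $|z|$ tend to the values $-H_{\mu'}(u)$. Hence $h_i-\mu_i=\mu_i'-l_i$, so $\mu'$ is the toggle of $\mu$.
\end{proof}

\subsection{A Trace Identity}
Suppose $K$ is the set of branches at $z=0$ of a union of components of $\Gamma$. The sum of $H$ over these branches is an entire function of $z$ with linear growth. Therefore
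\begin{equation}\label{eq: trace}
\sum_{K}H=\sum_{\mu\in K}(H_\mu+zH_{\mu'}),
\end{equation}
where $\mu'$ is the toggle of $\mu$.

Assume from now on that all letters equal $a$ and that $m\geq2$. The \emph{spread} of a pattern is the integer $x$ such that $\la^2=(a+x,a-x)$. For consecutive rows $\nu,\mu,\la$, set
$$L=\tfrac12\sum(h_i-l_i)=\sum(h_i-\mu_i),\qquad Q(\mu)=L+\sum(\mu_i-l_i)(h_i-\mu_i).$$
Let $\cont(\la)$ be the sum of the contents (column minus row) of the boxes of $\la$. It differs from $\frac12\sum\hat\la_i^2$ by an affine function of $|\la|$. Summing the squares of the roots on both sides of \eqref{eq: Delta} gives
\begin{equation}\label{eq: content}
\begin{split}
Q(\mu)-a&=\tfrac12\sum\big(\hat\la_i^2+\hat\nu_i^2-\hat\mu_i^2-\hat\mu_i'^2\big)\\
&=\cont(\la)+\cont(\nu)-\cont(\mu)-\cont(\mu').
\end{split}
\end{equation}

\begin{lem}\label{lem: trace}
Fix a pattern of a component $Y$ and an index $0<k<N$. Let $K$ be the set of rows that can replace $\la^k$ to give a pattern of $Y$. Then the average of $Q$ over $K$ is an average of numbers $y(y+1)$, where each $y$ is the spread of a pattern of $Y$.
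\end{lem}

\begin{proof}
If $k=1$, then $Q=x(x+1)$. Otherwise, $K$ comes from a union of components of $\Gamma$. At a point of this union over $z=1$, the limit of $V$ has ramification $(a+y,a-y)$ at $t=1$ for some $y$. This point lies over the boundary divisor where two markings collide. Each component of the preimage of this divisor in $Y$ surjects onto the divisor, and $y$ is constant on it. Hence $y$ is the spread of a pattern of $Y$.

Let $E_2,H_2,F_2$ be the coefficients of $u^{m-2}$ in $E,H,F$. When $z=1$, the indicial equation of \eqref{eq: operator} at $t=1$ gives
$$E_2-H_2+F_2=(a+y+1)(a-y)=a(a+1)-y(y+1).$$
On the other hand, \eqref{eq: content} shows the coefficient of $u^{m-2}$ in $E-H_\mu-H_{\mu'}+F$ is $a^2-(Q(\mu)-a)$. Our claim now follows from \eqref{eq: trace}.
\end{proof}

\begin{lem}\label{lem: pair}
After subtracting $a$ from all entries, suppose $\nu=(x,-x)$ and $\la=(A,B,-B,-A)$. Assume $g=A-x$ satisfies $1\leq g\leq B\leq x$. If the two branches $\mu=(A,-g,-x)$ and $\mu'=(x,g,-A)$ form a union of components of $\Gamma$, then $g=1$.
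\end{lem}

\begin{proof}
We may take the intervals $\hat J_i$ to be $[x+1,A+1]$, $[-B,B]$, and $[-A-1,-x-1]$. Then $\Delta(1-u)=\Delta(u)$. So, if $H=H_\mu+zH_1+O(z^2)$ is the first branch, the second is $-H(-u)$. The two branches have the same coefficient of $u^2$, which must therefore vanish. By \eqref{eq: trace}, the polynomial $H_1-H_\mu$ is even. It is thus constant, and $H_1(A+1)=H_1(-x-1)$.

Both $A+1$ and $-x-1$ are roots of $H_\mu$ at the upper end of an interval. At such a root $p$, expanding $\det M_i=0$ to first order gives $H_1(p)=\Delta(p)/H_\mu(p-1)$. Hence
\begin{align*}
H_1(A+1)&=\frac{2g(A+1)\big(A(A+1)-B(B+1)\big)}{A+g},\\
H_1(-x-1)&=\frac{2g(x+1)\big((x+1)(x+2)-B(B+1)\big)}{x+2-g}.
\end{align*}
The difference of these two numbers is
$$\frac{2g(g-1)(2x+g+2)\big(B(B+1)-g(g-1)\big)}{(A+g)(x+2-g)}.$$
Since $B\geq g$, it vanishes only when $g=1$.
\end{proof}

\section{Proof of Theorem \ref{thm: unequal}}\label{sec: unequal}

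This section is combinatorial, and entries and letters may be any integers. Call $(\la,\mathbf a)$ \emph{bad} if all letters have the same value $c$, and $\la$ has at least two entries greater than $c$ and at least two less than $c$. By Proposition \ref{prop: moves}, the following statement implies Theorem \ref{thm: unequal}.

\begin{prop}\label{prop: connected}
Suppose $\la$ strictly dominates $\mathbf a$. If $(\la,\mathbf a)$ is not bad, then all of its patterns are equivalent. The same holds for a bad pair with $N=4$ and $\la_1+\la_4\neq2c$.
\end{prop}

\subsection{Blocks and Greedy Rows}
Let $f_j(\la,\mathbf a)$ be $\la_1+\dots+\la_j$ minus the sum of the $j$ largest letters. It is standard that patterns exist if and only if $\la$ \emph{dominates} $\mathbf a$, meaning $f_j\geq0$ for all $j$. Suppose $\mathbf a'$ is obtained by deleting $s$ letters, and $\rho$ is a row of the same length and sum as $\mathbf a'$. Then
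\begin{equation}\label{eq: dominance}
\begin{aligned}
f_j(\rho,\mathbf a')&\geq f_j(\la,\mathbf a)&&\text{if $\rho_i=\la_i$ for all $i\leq j$},\\
f_j(\rho,\mathbf a')&\geq f_{j+s}(\la,\mathbf a)&&\text{if $\rho_i=\la_{i+s}$ for all $i>j$}.
\end{aligned}
\end{equation}

If $\la_l\geq c\geq\la_{l+1}$, the \emph{greedy} row $G_c\la$ is obtained by replacing $\la_l,\la_{l+1}$ with the single entry $\la_l+\la_{l+1}-c$. This is the inductive step in the proof of the Schur--Horn theorem in \cite{CL}. By \eqref{eq: dominance}, if $\la$ dominates $\mathbf a$ then $G_c\la$ dominates $\mathbf a\setminus c$. The same holds for strict dominance.

Cutting $\la$ and the sorted letters at each $j$ with $f_j=0$ divides a dominating pair into \emph{blocks}, each of which is strictly dominating. The letters in a block of size at least two lie strictly between its extreme entries. So, such a block contains all copies of each of its letters.

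\begin{lem}\label{lem: blocks}
Suppose all patterns of a block containing the letter $c$ are equivalent. Let $\mu$ interlace $\la$ and dominate $\mathbf a\setminus c$. Then every pattern for $(\la,\mathbf a)$ is equivalent to one with $\la^{N-1}=\mu$.
\end{lem}

\begin{proof}
Suppose $f_j=0$. If the last letter of a pattern is not among the $j$ largest, then interlacing and dominance force $\la^{N-1}_i=\la_i$ for $i\leq j$. Otherwise, the dual argument gives $\la^{N-1}_i=\la_{i+1}$ for $i\geq j$. By induction, a pattern amounts to a pattern for each block and a shuffle of their letters. A toggle between letters of different blocks changes only the shuffle. Between letters of the same block, the intervals $J_i$ of positive length are those of the block. Hence all toggles and slides in a block can be realized.
\end{proof}

\subsection{The Induction}
We prove Proposition \ref{prop: connected} by induction on $N$, through a series of claims. If $N\leq3$, we may fix the order of the letters by toggles and then apply a slide. So, assume $N\geq4$.

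If $N\geq5$ and some value occurs at least four times among the letters, shift so that this value is $0$, and call the zeros \emph{active}. We refer to this as the \emph{repeated case}. Otherwise, call every letter active. In both cases there are at least four active letters.

Fix an equivalence class $\cC$. A \emph{vertex} is a row $\mu=\la^{N-1}$ of a pattern in $\cC$ whose letter $b=|\la|-|\mu|$ is active. It is \emph{good} if no bad block of $(\mu,\mathbf a\setminus b)$ contains an active letter. Let $\mu$ be a good vertex and $c$ another active letter. By induction and Lemma \ref{lem: blocks}, we may take $\la^{N-2}$ to be any row that interlaces $\mu$ and dominates $\mathbf a\setminus\{b,c\}$.

\begin{claim}\label{claim: good}
There is a good vertex. Outside the repeated case, every vertex is good. In the repeated case, $\mu$ is good provided that $\mu_i=\la_i$ whenever $\mu_{i+2}>0$, and $\mu_i=\la_{i+1}$ whenever $\mu_{i-2}<0$.
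\end{claim}

\begin{proof}
A bad block has four equal letters, so we may assume we are in the repeated case. If all letters are zero, then $\la$ has at most one positive entry or at most one negative entry. The same is then true of every vertex.

Otherwise, a bad block of zeros is a proper block. By duality we may suppose it begins at position $j+1$, where $j\geq1$ is the number of positive letters. Then $\mu_{j+2}>0$ and $f_j(\mu,\mathbf a\setminus0)=0$. By \eqref{eq: dominance}, this is incompatible with the stated condition.

To find a good vertex, start with a pattern whose last two letters are zero. If its vertex $\mu$ is as above, then $\la^{N-2}$ agrees with $\mu$ in the first $j$ entries. The toggle $\mu'$ then agrees with $\la$ in these entries. So $f_j(\mu',\mathbf a\setminus0)>0$, and $\mu'$ is good.
\end{proof}

Write $\langle k;p,q\rangle$ for an interlacing row obtained from $\la$ by replacing $\la_k,\la_{k+1},\la_{k+2}$ with $p,q$. We call $k$ its \emph{window}. This row is greedy if $p=\la_k$ or $q=\la_{k+2}$. Otherwise, its letter $b$ satisfies
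\begin{equation}\label{eq: window}
\la_{k+2}<b<\la_k.
\end{equation}
Suppose $\mu$ is a good vertex and $c$ is another active letter, with $\mu_l\geq c\geq\mu_{l+1}$. Set $x=\mu_l+\mu_{l+1}-c$. By \eqref{eq: intervals}, toggling $\mu$ against $G_c\mu$ gives the vertex
\begin{equation}\label{eq: transition}
\big\langle l;\ \la_l+\max(x,\la_{l+1})-\mu_l,\ \la_{l+2}+\min(x,\la_{l+1})-\mu_{l+1}\big\rangle,
\end{equation}
whose letter is $c$.

\begin{claim}\label{claim: greedy}
All patterns with $\la^{N-1}=G_b\la$ for some active $b$ are equivalent.
\end{claim}

\begin{proof}
The pair $(G_b\la,\mathbf a\setminus b)$ is strictly dominating. It is not bad, by the first paragraph of the preceding proof. So the claim holds for fixed $b$ by induction.

Suppose $G_b\la$ merges the entries $k$ and $k+1$, and apply \eqref{eq: transition} with another active letter $c$. If $l\notin\{k-1,k\}$, the result is greedy. If $l\in\{k-1,k\}$, then only $J_l$ and $J_{l+1}$ can have positive length, and a slide makes the result greedy.
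\end{proof}

It remains to show that $\cC$ has a greedy vertex. Suppose it does not. By \eqref{eq: window} and Claim \ref{claim: good}, every vertex $\langle k;p,q\rangle$ is good. By \eqref{eq: transition}, each active letter is the letter of such a vertex.

\begin{claim}\label{claim: windows}
If $\langle k;p,q\rangle$ is a vertex and $c$ is another active letter, then $p<c<\la_{k-1}$ or $\la_{k+3}<c<q$. Accordingly, $c$ has a vertex with window $k-1$ or $k+1$.
\end{claim}

\begin{proof}
If $q\leq c\leq p$, take $\la^{N-2}$ to be greedy. Then only $J_k$ and $J_{k+1}$ can have positive length, so we may slide to a greedy vertex. If $c\geq\la_{k-1}$ or $c\leq\la_{k+3}$, then \eqref{eq: transition} applies with $|l-k|\geq2$ and gives a greedy vertex. In the remaining cases it applies with $l=k\mp1$.
\end{proof}

\begin{claim}\label{claim: triple}
There are an index $k$ and three active letters $b,c,u$ such that $b$ has a vertex with window $k$, $c$ has one with window $k-1$, and $\la_{k+1}<u<\la_k$. If $N=4$, we may also assume $b+c\neq\la_1+\la_4$.
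\end{claim}

\begin{proof}
By \eqref{eq: window}, it suffices that $u$ have both windows. Let $k-1$ be the least window of any vertex, and let $c$ be its letter. By Claim \ref{claim: windows}, every other active letter has window $k$. If one of them also has window $k-1$, we are done. Otherwise they all have windows $k$ and $k+1$, and we use three of them.

If $N=4$, then $u$ has both windows $1$ and $2$, and hence so does every letter. We may therefore choose $b$ and $c$ freely. If $b+c=\la_1+\la_4$ for every choice, then all letters are equal and $\la_3<c<\la_2$. This is excluded by hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: connected}]
Choose $k,b,c,u$ as in Claim \ref{claim: triple}, and write
$$(A,B,C,D)=(\la_{k-1},\la_k,\la_{k+1},\la_{k+2}).$$
Take a vertex $\mu=\langle k;p,q\rangle$ with letter $b$ and $p$ maximal. Take a vertex $\langle k-1;p',q'\rangle$ with letter $c$ and $q'$ minimal. Since $c>C$ and $b<B$, Claim \ref{claim: windows} gives $p<c$ and $b<q'$.

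Set $x=A+p-c$ and $y=q'+D-b$. Applying \eqref{eq: transition} to both vertices gives
$$q'\leq C+\min(x,B)-p,\qquad p\geq B+\max(y,C)-q'.$$
Hence $p+q'=B+C$ and $x\geq B$. It follows that $p'=x$ and $y=q$. Thus the two vertices are
$$(\dots,A,p,q,\dots)\quad\text{and}\quad(\dots,x,q',D,\dots),$$
and they are toggles of each other against $(\dots,x,q,\dots)$.

Duality exchanges the roles of these vertices and negates $x+q-B-C=A+D-b-c$. This number is nonzero when $N=4$. So we may assume that either $x+q<B+C$, or $x+q=B+C$ and $k+3\leq N$. Set $\epsilon=0$ in the first case and $\epsilon=1$ in the second. Let $s=x+q-B+1-\epsilon$, so that $q\leq s\leq C$. Consider
$$\nu=(\la_1,\dots,\la_{k-2},\,B-1,\,s,\,\la_{k+3}+\epsilon,\,\la_{k+4},\dots,\la_N).$$
This row interlaces $\mu$, since $p<B$ and $q>D$.

We claim $\nu$ dominates $\mathbf a\setminus\{b,c\}$. For $j\neq k-1$, the inequality $f_j\geq0$ follows from \eqref{eq: dominance} and strict dominance of $\la$. The remaining letter $u$ satisfies $\nu_{k-1}\geq u\geq\nu_k$. If $u$ is among the $k-1$ largest remaining letters, then $f_{k-1}\geq f_{k-2}$. Otherwise $f_{k-1}\geq f_k$. This proves the claim.

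Toggling $\mu$ against $\nu$ now gives a vertex $\rho$ with letter $c$. We have $\rho_i=\la_i$ for $i\leq k-2$ and $\rho_i=\la_{i+1}$ for $i\geq k+3$, while
$$\rho_{k-1}=B,\qquad\rho_k=q'-1,\qquad\rho_{k+1}\leq D+\epsilon+s-q\leq C.$$
In the repeated case $q'>0>C$, so $\rho$ is good by Claim \ref{claim: good}. Since $b=D+q'-q$ and $q'>C$, we have $\rho_k\geq b\geq\rho_{k+1}$. Thus \eqref{eq: transition} gives a vertex $\langle k;\tilde p,\tilde q\rangle$ with letter $b$ and
$$\tilde p\geq B+C-(q'-1)=p+1.$$
This contradicts the choice of $p$. Hence $\cC$ has a greedy vertex, and Claim \ref{claim: greedy} finishes the proof.
\end{proof}

\section{Equal Ramification}\label{sec: equal}

Throughout this section, $\la=(n^m)$ with $m\geq2$, all letters equal $a$, and $b=n-a\geq a$. Let $\cC$ be the set of patterns of a component $Y$, and let $X\leq a$ be the largest spread of a pattern in $\cC$. Components with $X=a$ will be handled in Section \ref{sec: proofs} by merging two marked points. Here we classify the others.

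\begin{prop}\label{prop: deficient}
If $X<a$, then either $a=2$ and $N=\binom n2$, or $a=b\geq3$ and $m=3$. In each case, at most one component has $X<a$.
\end{prop}

Assume $X<a$ and set $T=X+1$. We first study the rows of length at most five. We then treat the cases $X\geq2$ and $X=1$ separately.

\subsection{Short Rows}
Subtract $a$ from all entries. Every row then has sum zero, and $\la=(b^m,(-a)^{N-m})$. The \emph{ends} of a row are its first and last entries. A row is \emph{balanced} if its ends sum to zero. It is \emph{wide} if both ends have absolute value at least $T$. In particular, $\la$ is wide. We use four observations about patterns in $\cC$.
\begin{enumerate}
\item[(a)] If $\la^{k-1}$ and $\la^k$ have the same first entry, then the toggle of $\la^k$ has the same first entry as $\la^{k+1}$. The same holds for last entries.
\item[(b)] A slide replaces $\la^2$ by $(y,-y)$, where $y=\min(\la^3_1,-\la^3_3)$. Hence $\la^3$ is never wide.
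\item[(c)] If $\la^4$ is not balanced, the shorter rows may be replaced at will, by Proposition \ref{prop: connected}.
\item[(d)] If $\la^3$ and $\la^4$ are both balanced, then $\la^5$ is not wide.
\end{enumerate}
To see (d), use (b) and (a) to give $\la^3$ the ends of $\la^4$. Then use (a) to give $\la^4$ the ends of $\la^5$. Repeating the first step gives these ends to $\la^3$.

Call a pattern in $\cC$ \emph{framed} if $\la^4$ is wide. Set
$$\nu^+=(T,-1,-X),\qquad\nu^-=(X,1,-T).$$

\begin{lem}\label{lem: four}
Framed patterns exist. In any framed pattern, $\la^4=(T,g,-g,-T)$ with $1\leq g\leq X$. Moreover, we may replace $\la^2$ by $(X,-X)$ and $\la^3$ by either of $\nu^\pm$. In particular, $X\geq1$ and $N\geq5$.
\end{lem}

\begin{proof}
Start with a pattern of spread $X$. Apply (a) repeatedly to the shortest row whose first entry exceeds $X$, until $\la^3_1\geq T$. Then $\la^3_3=-X$ by (b). Doing the same for last entries makes $\la^4$ wide.

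Now consider any framed pattern. Suppose $\la^4$ is not balanced, say $\la^4_1>-\la^4_4=y$. The first three entries of $\la^4$ dominate $(y,0,0)$, so there is a pattern below $\la^4$ with spread $y\geq T$. This contradicts (c). Hence $\la^4=(A,B,-B,-A)$ with $A\geq T$.

Among patterns in $\cC$ with the same rows of length at least four, choose one with maximal spread $x$. By (b), its row $\mu=\la^3$ has $\mu_1=x$ or $\mu_3=-x$, and so does its toggle. In particular $B\leq x$. By (a), $\mu$ and its toggle must be $(A,x-A,-x)$ and $(x,A-x,-A)$. These are then the only rows that can occur between $(x,-x)$ and $\la^4$. Interlacing gives $A-x\leq B$, so Lemma \ref{lem: pair} shows $A=x+1$. Thus $A=T$ and $x=X$.
\end{proof}

\begin{lem}\label{lem: five}
In a framed pattern, $\la^5$ is one of
$$(T+1,1,-1,-1,-T),\qquad(T,1,1,-1,-T-1),\qquad(T,B,0,-B,-T).$$
In the first two cases $g=1$. Below a row of the third kind, all patterns with $\la^3=\nu^+$ and $\la^4=(T,g,-g,-T)$, where $1\leq g\leq\min(B,X)$, are equivalent.
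\end{lem}

\begin{proof}
Write $\rho=\la^5$, and let $\mu^\pm$ be the toggle of $\la^4$ against $\nu^\pm$. Writing $[\,\cdot\,]$ for the indicator of a condition, we have
\begin{align*}
\mu^+&=\big(\rho_1,\ \rho_2+\max(\rho_3,-1)-g,\ *,\ \rho_5+[\rho_4>-T]\big),\\
\mu^-&=\big(\rho_1-[\rho_2<T],\ \min(\rho_2,X)+\max(\rho_3,1)-g,\ *,\ \rho_5\big).
\end{align*}

\textbf{Case 1:} Suppose the ends of $\rho$ are not $\pm T$. By symmetry we may assume $\rho_1>T$. Then $\mu^-$ is wide, so Lemma \ref{lem: four} gives $\rho_1=T+1$, $\rho_2\leq X$, and $\rho_5=-T$. The same lemma shows $\mu^+$ is not wide. Hence $\mu^+=(T+1,p,-p-2,-X)$ with $p\geq-1$.

If $p\geq0$, then by (c) we may toggle $\mu^+$ against $(T+1,-2,-X)$. The result has ends $T+1$ and $-T$, contradicting Lemma \ref{lem: four}. So $p=-1$, which forces $\rho_2=g$ and $\rho_3\leq-1$. Then $\mu^-_2=1$. Applying this argument to $\mu^-$ in place of $\la^4$ gives $\rho_2=1$. As $|\rho|=0$, we obtain $\rho=(T+1,1,-1,-1,-T)$.

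\textbf{Case 2:} Suppose the ends of $\rho$ are $\pm T$. If $\rho_3\neq0$, we may assume $\rho_3<0$. Then $y=\rho_2-1$ satisfies $-\rho_4\leq y\leq X$, and $\mu^+=(T,y-g,g-y-1,-X)$. By (c), we may toggle $\mu^+$ against $(y,0,-y)$. The result has ends $\pm\rho_2$, contradicting (d). Hence $\rho=(T,B,0,-B,-T)$.

We now prove the last statement. If $B=T$, the patterns in question differ by slides. If $B\leq X$, then $\mu^+=(T,p,-p-1,-X)$ with $p=B-g$. Toggling this against $(p+1,0,-p-1)$ gives $(B,1,0,-B-1)$. This row is unbalanced and independent of $g$, so our claim follows from (c).
\end{proof}

\subsection{The Case $X\geq2$}
We first show that $a=b=T$. Suppose instead that $b>T$, and consider a framed pattern. Some row of length at least five has ends other than $\pm T$. By (a), we may arrange that $\la^5$ is such a row without changing $\la^4$. So Lemma \ref{lem: five} gives $g=1$ in every framed pattern. Since $X\geq2$, the same lemma then gives $\la^5_2=1$ in every framed pattern.

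Suppose $j\geq6$ and $\la^{j-2}_2=\la^{j-1}_2=1$ in every framed pattern. The toggle of $\la^{j-1}$ has second entry $\min(\la^j_2,\la^{j-2}_1)$, so $\la^j_2=1$ as well. By induction $\la_2=1$, which is false. Hence $a=b=T$ and $N=2m\geq6$.

Call a row \emph{symmetric} if it equals its dual. Call a pattern of any length \emph{standard} if $\la^2=(X,-X)$, $\la^3=\nu^+$, and all longer rows are symmetric with first entry $T$. Any symmetric row of length at least five, with first entry $T$ and positive second entry, is the top of a standard pattern. Indeed, we may apply $G_0$ down to length five and then take $g=1$.

\begin{claim}\label{claim: standard}
Standard patterns with the same top row $\rho$ are equivalent.
\end{claim}

\begin{proof}
Let $j$ be the length of $\rho$. Lemma \ref{lem: five} proves the claim for $j=5$. For $j\geq6$, by induction it suffices to reach a standard pattern whose row $\mu$ of length $j-1$ is $G_0\rho$. If $j=6$ and $\mu_2=T$, this already holds. Otherwise, by induction we may toggle $\mu$ against $G_0\mu$.

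If $j$ is even, \eqref{eq: transition} shows the result is $G_0\rho$. If $j$ is odd, the result $\mu'$ is obtained from $\rho$ by replacing its three central entries with some $p,-p$. By induction we may then place $G_0\mu'$ below $\mu'$, and a slide replaces $\mu'$ by $G_0\rho$.
\end{proof}

\begin{claim}\label{claim: symmetric}
In a framed pattern, $\la^j$ is symmetric for all $j\geq4$.
\end{claim}

\begin{proof}
All entries lie in $[-T,T]$, so Lemmas \ref{lem: four} and \ref{lem: five} prove the claim for $j\leq5$. Let $j\geq6$, and assume the claim for shorter rows. Set $\mu=\la^{j-1}$. If $j=6$ and $\mu_2=T$, then $\la^6=(T,T,*,*,-T,-T)$ is symmetric. Otherwise, Claim \ref{claim: standard} allows us to toggle $\mu$ against $G_0\mu$. The result $\mu'$ is symmetric by induction.

If $j$ is even, then $\mu'$ is obtained by merging the two central entries of $\la^j$, so $\la^j$ is symmetric. If $j$ is odd, then
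$$\la^j=(\dots,Z,B,C,D,-Z,\dots),\qquad\mu'=(\dots,Z,p,-p,-Z,\dots),$$
with the same outer entries. Suppose $C\neq0$. Since $B+C+D=0$, the number $y=\max(p,1)$ is at most $\min(B,-D)$. Replace the four displayed entries of $\mu'$ by $y,0,-y$. By Claim \ref{claim: standard}, we may toggle $\mu'$ against this row. This changes $Z$ to $B$ and $-Z$ to $D$. By induction $B=-D$, so $C=0$ after all.
\end{proof}

Thus $\cC$ contains a standard pattern, and by Claim \ref{claim: standard} it contains all of them. In particular, $Y$ is unique. If $m\geq4$, there is a standard pattern with $\la^{N-2}=(T^{m-1},(-T)^{m-1})$. For this pattern $\la^{N-1}$ is forced, and its only interval of positive length is $[-T,T]$. Hence $Q(\la^{N-1})=T(T+1)$, contradicting Lemma \ref{lem: trace}. We conclude that $a=b\geq3$ and $m=3$.

\subsection{The Case $X=1$}
Here $2\leq a\leq b$. We return to the unshifted partitions. Let $S_k\subset\{1,\dots,n\}$ be the set of columns of the strip $\la^k/\la^{k-1}$. Identify $a$-element subsets with Young diagrams in the $a\times b$ rectangle as follows: the subset $\{1,\dots,a\}$ is $\emptyset$, and adding a box of content $c$ replaces $a+c$ by $a+c+1$. A pattern then becomes a sequence of diagrams. The first is always $\emptyset$, and the last is the whole rectangle.

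For an initial segment of this sequence, let $n_c$ be the number of its members with an addable box of content $c$, minus the number with a removable one. This is the number of parts equal to $a+c$ in the corresponding row. In particular $n_c\geq0$. Given consecutive diagrams $\delta,\delta'$, we say $\delta$ \emph{blocks} $\delta'$ if $\delta'$ is obtained from $\delta$ by adding a box of content $c$, and $n_c=0$ for the segment preceding $\delta$.

\begin{claim}\label{claim: swap}
We have $Q\leq2$ for every row of every pattern in $\cC$. A toggle interchanges two consecutive diagrams unless the first blocks the second.
\end{claim}

\begin{proof}
In Lemma \ref{lem: trace}, the number $L$ is constant on $K$ and the average of $Q$ is at most $2$. So $L\leq2$, and if $L=2$ then each $\mu_i$ is an endpoint of $J_i$. The columns of $S_k\setminus S_{k+1}$ fill the intervals $(l_i,\mu_i]$, and those of $S_{k+1}\setminus S_k$ fill the intervals $(\mu_i,h_i]$. Hence the toggle interchanges $S_k$ and $S_{k+1}$ whenever every $\mu_i$ is an endpoint.

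Otherwise $L=1$, and the only interval of positive length is some $J_i=[j-1,j+1]$ with $\mu_i=j$. Then $Q=2$, and $S_{k+1}$ is obtained from $S_k$ by replacing $j$ with $j+1$. Since $\nu_i<j<\nu_{i-1}$, no part of $\nu$ equals $j$.
\end{proof}

By Claim \ref{claim: swap}, we may sort the diagrams of a pattern into any order compatible with inclusion. Moreover, a nonempty diagram that is moved to the left must eventually be blocked.

\begin{claim}
Every pattern in $\cC$ has spread $1$.
\end{claim}

\begin{proof}
Suppose some pattern has spread $0$. Then $\emptyset$ occurs in it at least twice. Let $s$ be the number of occurrences of $(1)$.

Let $\delta$ be minimal among the diagrams of this pattern that contain $(2,2)$. Sort so that $\delta$ is preceded exactly by its proper subdiagrams, in order of size, and move it to the left. It is blocked by a hook containing $(2,1)$, with $c=0$. The segment preceding this hook contains every $\emptyset$ and every $(1)$. Among hooks, only $(1)$ has a removable box of content $0$. So $n_0=0$ implies $s\geq2$.

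Now let $\delta$ be minimal among the diagrams that contain $(2,1)$. Sort again so that it is preceded exactly by its proper subdiagrams, beginning with all copies of $\emptyset$ and $(1)$. The others are \emph{horizontal} diagrams $(p)$ and \emph{vertical} diagrams $(1^p)$ with $p\geq2$. For a segment containing every $(1)$, we have
$$n_1=s+\#\{\text{vertical}\}-\#\{(2)\},\qquad n_{-1}=s+\#\{\text{horizontal}\}-\#\{(1,1)\}.$$
Listing the horizontal diagrams first shows that $(2)$ occurs at most $s$ times. Hence $n_1=0$ only for a segment with no vertical diagram and at least two horizontal ones. The transposed statement holds for $n_{-1}$.

If both kinds occur, place a smallest diagram of each kind directly after the copies of $(1)$. Now $\delta$ can only be blocked by a vertical diagram with $n_1=0$, or by a horizontal diagram with $n_{-1}=0$. Neither is possible, a contradiction.
\end{proof}

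By Lemma \ref{lem: trace} and Claim \ref{claim: swap}, it follows that $Q=2$ everywhere. Two equal diagrams could be sorted next to each other, which would give $Q=0$. So the diagrams in a pattern are distinct, and $N\leq\binom na$.

Furthermore, \eqref{eq: content} and induction give
$$\cont(\la^k)=k\binom a2+(2-a)\binom k2.$$
Since $\cont(\la)=mn(n-m)/2$ and $mn=Na$, we obtain
$$N(2n-ab)=n(ab+2).$$
Thus $(a-2)(b-2)<4$. If $a\geq3$, then $(a,b,N)$ is one of $(3,3,22)$, $(3,4,49)$, and $(3,5,136)$. In these cases $\binom na$ equals $20$, $35$, and $56$, which is less than $N$.

Therefore $a=2$ and $N=\binom n2$. Every diagram then occurs exactly once. By sorting, $\cC$ contains a pattern that does not depend on $Y$, so $Y$ is unique. This completes the proof of Proposition \ref{prop: deficient}.

\section{Proofs of Theorems \ref{thm: rectangle} and \ref{thm: Plucker}}\label{sec: proofs}

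We first construct the extra components.

\begin{lem}\label{lem: reducible}
In cases (1) and (2) of Theorem \ref{thm: rectangle}, $\cG(\la,\mathbf a)$ is reducible.
\end{lem}

\begin{proof}
In case (1), the map $U\mapsto U^\dagger$ of Section \ref{subsec: dualities} is an involution of $\cG(\la,\mathbf a)$ over $M_{0,N+1}$. We compute its action on patterns. Suppose the first $k$ points collide at $0$, and the limit of $U$ has vanishing orders $e_1,\dots,e_n$ there. The Wronskian of an adapted basis with the $i$th element omitted vanishes to order $ka+n-1-e_i$. So the limit of $U^\dagger$ has vanishing orders $k+n-1-e_i$. After subtracting $a$ from all entries, this says the involution replaces each row by its dual.

Our cover is \'etale over a chain. Hence the involution is the identity on a component if and only if it fixes one, and then every, pattern of that component. The pattern with rows $(a^j,(-a)^j)$ and $(a^j,0,(-a)^j)$ is fixed. Since $a\geq2$ and $m\geq3$, we may replace its rows of lengths $2$, $3$, and $4$ by
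$$(1,-1),\qquad(a,-1,1-a),\qquad(a,1,-1,-a).$$
The new pattern is not fixed, so it belongs to a different component.

In case (2), we may assume $a=2$ by Section \ref{subsec: dualities}. Then $m=n-1$, and the invariant pairing on $H^0(\mathcal O(2m))$ is symmetric. The isotropic $m$-dimensional subspaces form a projective variety of dimension $\binom{m+1}2=N$. The Wronskian of such a subspace is the square of a form $P$ of degree $N$ \cite{P2}. The Wronski map is finite \cite{EH83}, so every $P$ occurs.

Sections vanishing at a point to orders exactly $e$ and $2m-e$ pair nontrivially. Therefore an isotropic space never has ramification $(1,1)$ or $(4)$. In particular, it has ramification $(2)$ at each simple root of $P$. The isotropic locus in $\cG(\la,\mathbf a)$ thus surjects onto $M_{0,N+1}$ and contains a component. Limits of isotropic spaces are isotropic, so no pattern of this component has $\la^2=(4,0)$. Such patterns exist by dominance, and they belong to another component.
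\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: rectangle}]
Since $0<a_i<n$, the rectangle strictly dominates $\mathbf a$. By Theorem \ref{thm: unequal} and Section \ref{subsec: dualities}, we may assume all letters equal $a\leq n/2$. If $m=1$ there is only one pattern, so assume $m\geq2$.

Consider the boundary divisor where $z_1$ and $z_2$ collide, and the locus over it where the node has label $(2a)$. This locus is a copy of the problem with letters $(2a,a,\dots,a)$. It contains every pattern of spread $a$, and these are smooth points of the total family. So the number of components with $X=a$ is at most the number of components of the merged problem.

If $2a<n$, the merged problem is irreducible by Theorem \ref{thm: unequal}. By Proposition \ref{prop: deficient}, there is at most one further component, and only in case (2).

If $2a=n$, the merged point is a base point of $V^\perp$. Removing it gives the problem for $(n^{m-1})$ with $N-2$ letters, together with one free marking. By Proposition \ref{prop: deficient}, the number of components can therefore increase from $m-1$ to $m$ only when $m=3$ and $a\geq2$, and then by at most one. Lemma \ref{lem: reducible} finishes the proof.
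\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: Plucker}]
Set $n=r+1$, $m=d_1-r$, and $N=\sum\beta_i=d_1+d_r-2r$. Let $\mathbf a$ consist of $\beta_i$ copies of $n-i$ for each $i$. Its sum is $mn$. If $N=0$, then $M=M(d_1,\dots,d_r)$ is the space of parameterized rational normal curves, and our claim is clear. Otherwise $N\geq2$.

A point of $M$ is a base point free space $U\subset H^0(\mathcal O(d_1))$ of dimension $n$, together with a basis up to scaling. Suppose the $i$th associated curve ramifies to order $\beta_i(p)$ at $p$. Then the ramification of $V=U^\perp$ at $p$ has exactly $\beta_i(p)$ parts equal to $n-i$.

Let $M^\circ\subset M$ be the open locus where $U$ has $N$ distinct ramification points, none of them $\infty$. After ordering these points, $M^\circ$ becomes a bundle over $\cG((n^m),\mathbf a)$. Its fiber is the product of $\mathrm{PGL}_n$ and the affine group. Reordering points with equal letters preserves each component. So $M^\circ$ is nonempty and has the same number of components as $\cG((n^m),\mathbf a)$. Each has dimension $N+n^2-1=d_1+d_r+r^2$.

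It remains to show that $M^\circ$ is dense. Given a point of $M$, we may reparameterize so that $V$ is unramified at $\infty$. Since $U$ is base point free, $V$ has at least two ramification points. At each point where the ramification $\kappa$ has several parts, attach a copy of $\PP^1$ with one marked point for each part. As $\kappa$ dominates itself, this copy carries a space of type $\kappa$ with ramification $(\kappa_j)$ at the $j$th marked point. We obtain a point of the family in Theorem \ref{thm: Speyer}. By flatness it is a limit of points over smooth curves, so $U$ lies in the closure of $M^\circ$.

Finally, the exceptions in Theorem \ref{thm: rectangle} become those in Theorem \ref{thm: Plucker} upon setting $a=n-i$ and $N=\beta_i$.
\end{proof}

\end{document}
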